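\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Hy{\mathbb H}
\def\one{\mathbf 1}

\begin{document}

\title{Ramsey configurations in hyperbolic spaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We classify the finite subsets of real hyperbolic space that are Ramsey, meaning that for any number of colours, every colouring of a hyperbolic space of high enough dimension contains a monochromatic congruent copy. A set is Ramsey if and only if it can be placed on a horosphere and its stereographic image is Ramsey in the Euclidean sense. For instance, a triangle with sides $a\le b\le c$ is Ramsey exactly when $\sinh\frac c2\le\sinh\frac a2+\sinh\frac b2$, and every finite set of equally spaced points on a horocycle is Ramsey.

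We also solve the density problem. In high enough dimension, a set of positive upper density contains congruent copies of all large dilates of any given finite subset of a horosphere, with no sphericity assumption. Every configuration that cannot be placed on a horosphere is avoided by a set of positive density. \end{abstract}

\maketitle

\section{Introduction}

Geometric Ramsey theory asks which finite configurations must appear in one of the pieces when a space is cut into finitely many parts, and which must appear in every subset of positive density. Following Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus (\cite{E73}), a finite Euclidean set is called \emph{Ramsey} if for every $s$ there is a $d$ such that every colouring of $\R^d$ with $s$ colours contains a monochromatic congruent copy of it. They proved that Ramsey sets are \emph{spherical}, that is, contained in a sphere, and that Cartesian products of Ramsey sets are Ramsey (\cite{E73}, Theorems 13 and 20). Frankl and R\"odl (\cite{FR90}) proved that every affinely independent set is Ramsey. Graham's conjecture that all spherical sets are Ramsey (\cite{G94}) was recently refuted by P\'alv\"olgyi (\cite{P26}) with seven points on a circle, and the Euclidean problem was then settled as follows.

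\begin{theorem}[OpenAI, \cite{O26}, Theorem 1.1 and Section 2] \label{euclid} Let $Z=\{z_1,\dots,z_k\}$, $k\ge2$, affinely span $\R^d$. Then $Z$ is Ramsey if and only if there are finitely many affine functions $f_\ell,g_\ell:\R^d\to\R$ such that
\begin{equation}\label{tensor}
\sum_\ell \nabla f_\ell\,(\nabla g_\ell)^T=I_d \quad\text{and}\quad \sum_\ell f_\ell(z_i)\otimes g_\ell(z_i)=0\ \text{ in }\R\otimes_\Q\R\ \text{ for } 1\le i\le k.
\end{equation}
\end{theorem}

In \cite{O26} the tensor $\sum_\ell f_\ell\otimes g_\ell$ is taken to be symmetric. This makes no difference, since it can be averaged with $\sum_\ell g_\ell\otimes f_\ell$.

The density problem goes back to the theorem of Furstenberg, Katznelson and Weiss on large distances (\cite{FKW90}). Here sphericity is the only obstruction.

\begin{theorem}[Bourgain, \cite{B86}; Magyar and Sun, \cite{MS26}, Theorem 1.1] \label{spherical} For every $k\ge2$ there is a $d_0(k)$ with the following property. Let $Z$ be a spherical set of $k$ points, let $d\ge d_0(k)$, and let $E\subset\R^d$ be measurable with
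$$\limsup_{L\to\infty}\ \sup_{x\in\R^d}\ L^{-d}\,\big|E\cap(x+[0,L]^d)\big|>0.$$
Then $E$ contains a congruent copy of $rZ$ for all sufficiently large $r$. If $Z$ is affinely independent, then $d\ge k$ suffices.
\end{theorem}

The affinely independent case is Bourgain's. He also showed that the conclusion fails in every dimension for $\{0,1,2\}$, and Graham (\cite{G94}) extended this to all non-spherical sets.

To our knowledge, neither problem has been solved in hyperbolic space. The work on colourings that we know of concerns pairs of points at a given distance (see \cite{K15}, \cite{PP17}, \cite{DG19}, \cite{H26}). To describe what can be read off from the Euclidean theory, let $\Hy^n=\{(x;y):x\in\R^{n-1},\ y>0\}$ be the upper half-space, with hyperbolic distance $\rho$. For $p=(x;y)$ and $p'=(x';y')$, put
\begin{equation}\label{chord}
q(p,p')=2\big(\cosh\rho(p,p')-1\big)=4\sinh^2\frac{\rho(p,p')}2=\frac{|x-x'|^2+(y-y')^2}{yy'}.
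\end{equation}

\begin{definition}\label{defs} Let $X=\{p_1,\dots,p_k\}$ be a finite subset of a hyperbolic space. A \emph{copy} of $X$ is an isometric image of $X$ in some $\Hy^n$.

(a) $X$ is \emph{hyperbolically Ramsey} if for every $s$ there is an $n$ such that every colouring of $\Hy^n$ with $s$ colours contains a monochromatic copy of $X$. The colourings are arbitrary functions.

(b) For a finite set $P\subset\R^m$, let $H(P)=\{(v;1):v\in P\}\subset\Hy^{m+1}$. We call $X$ \emph{horospherical} if it is a copy of $H(P)$ for some $m$ and $P$.

(c) The \emph{matrix of $X$} is $(q(p_i,p_j))_{i,j}$. The matrix of a Euclidean set $\{z_1,\dots,z_k\}$ is $(|z_i-z_j|^2)_{i,j}$. Thus $P$ and $H(P)$ have the same matrix.

(d) Let $D$ be a real symmetric $k\times k$ matrix with column space $V(D)$. We say that $D$ \emph{lifts} if there are finitely many vectors $a^\ell,b^\ell\in V(D)$ with
\begin{equation}\label{lift}
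D=\sum_\ell a^\ell(b^\ell)^T\quad\text{and}\quad\sum_\ell a^\ell_i\otimes b^\ell_i=0\ \text{ in }\R\otimes_\Q\R\ \text{ for } 1\le i\le k.
\end{equation}
\end{definition}

By Schoenberg's theorem (\cite{S35}), a set $X$ with matrix $D$ is horospherical if and only if
\begin{equation}\label{negative}
\sum_{i,j}c_ic_jD_{ij}\le0\quad\text{whenever}\quad\sum_ic_i=0.
\end{equation}
Subsets of hyperbolic spheres are horospherical, since on a sphere of radius $R$ we have $q=\sinh^2R\,|\omega-\omega'|^2$, where $\omega,\omega'$ are the directions from the centre.

Restricting a colouring to the horosphere $\{y=1\}$ shows that $H(P)$ is hyperbolically Ramsey whenever $P$ is Ramsey. This says nothing about non-spherical $P$, not even about three equally spaced points on a horocycle, because each single horosphere can be coloured so as to avoid them. We show that all the horospheres together cannot be coloured in this way.

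There is a discrete counterpart to these questions. Bj\"orklund, Fish and Parkinson (\cite{BFP19}) proved that sets of positive density in homogeneous trees and in certain affine buildings contain stars with all sufficiently large admissible edge lengths. They point out that the isometry groups involved are typically not amenable, which blocks the usual ergodic approach. The same difficulty is present in $\Hy^n$. As in their work, the configurations that we find in dense sets lie close to a large sphere about the base point.

\subsection{Statement of results} For $v\in\R^m$, let
$$h(v)=\frac1{|v|^2+2},\qquad \psi(v)=h(v)\,(v,\sqrt2)\in\R^{m+1}.$$
The point $\psi(v)$ is the inverse of $(v,\sqrt2)$ in the unit sphere. So $\psi$ is a stereographic map of $\R^m$ into a sphere, and
\begin{equation}\label{inversion}
|\psi(v)-\psi(v')|^2=h(v)h(v')\,|v-v'|^2.
\end{equation}

\begin{theorem}\label{main} For a finite subset $X$ of a hyperbolic space with at least two points, the following are equivalent.

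(a) $X$ is hyperbolically Ramsey.

(b) $X$ is a copy of $H(P)$ for a finite Euclidean set $P$ such that $\psi(P)$ is Ramsey.

(c) The matrix of $X$ satisfies \eqref{negative} and lifts.
\end{theorem}

In many cases the algebraic condition holds automatically.

\begin{corollary}\label{cases} Let $X$ have $k\ge2$ points, and suppose that one of the following holds:

(i) $X$ is a simplex, that is, it lies in no totally geodesic subspace of dimension $k-2$;

(ii) $k\le5$;

(iii) all ratios of the numbers $\cosh\rho(p_i,p_j)-1$, $i\ne j$, are algebraic.

\noindent Then $X$ is hyperbolically Ramsey if and only if it is horospherical.
\end{corollary}

In particular, a triangle with sides $a\le b\le c$ is hyperbolically Ramsey if and only if
$$\sinh\frac c2\le\sinh\frac a2+\sinh\frac b2.$$
For the isosceles right triangle with legs $a$, this reads $\cosh a\le3$. Part (iii) shows that $H(\{\lambda,2\lambda,\dots,k\lambda\})$, a progression on a horocycle, is hyperbolically Ramsey for every $k$ and every $\lambda>0$. The lifting condition cannot be dropped in general: we shall see that some set of seven points on a horocycle is not hyperbolically Ramsey.

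For the density problem, fix $o=(0;1)\in\Hy^n$. The upper and lower densities of a measurable set $A\subset\Hy^n$ are the upper and lower limits of $|A\cap B(o,R)|/|B(o,R)|$ as $R\to\infty$.

\begin{theorem}\label{density} (a) Let $P\subset\R^m$ be any set of $k\ge2$ points, and let $n\ge m+d_0(k)+2$. Then every measurable set $A\subset\Hy^n$ of positive upper density contains a copy of $H(\lambda P)$ for all sufficiently large $\lambda$. If $H(P)$ is a simplex, then $n\ge m+k+2$ suffices.

(b) If $X$ is not horospherical, then for every $n\ge2$ some Borel subset of $\Hy^n$ of positive lower density contains no copy of $X$.
\end{theorem}

For example, every set of positive upper density in $\Hy^6$ contains three-term horocyclic progressions with every large gap. So Bourgain's counterexample has no horocyclic analogue. We have not tried to optimize the dimension.

In full generality our results use the recent preprints \cite{O26} and \cite{MS26}, only through Theorems \ref{euclid} and \ref{spherical}. The statements about simplices, including all triangles, rely only on published theorems.

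\subsection{Structure of the proof} Once the Euclidean criterion is rewritten in terms of matrices, Theorem \ref{main} reduces to three steps.

\begin{itemize}
\item STEP 1: A set that is not horospherical cannot be nearly equidistant from any point. A colouring by thin shells therefore avoids it.

\item STEP 2: A horospherical set whose matrix does not lift is avoided by an algebraic colouring of the hyperboloid.

\item STEP 3: Gallai's theorem gives a monochromatic copy of the right shape, but too small, on a tilted horosphere. We enlarge it to the right size by moving its points horizontally in new directions. The required displacements form a stereographic image of $P$, which is spherical whatever $P$ is.
\end{itemize}

The construction in STEP 3 is the main new ingredient, and it also drives the proof of Theorem \ref{density}.

\vskip.125in

{\bf Notation.} We write $\one=(1,\dots,1)^T\in\R^k$ and $[M]=\{1,\dots,M\}$. For a set $A$, the symbol $|A|$ denotes its cardinality, Lebesgue measure or hyperbolic volume, as appropriate. In the hyperboloid model, $\Hy^n$ consists of the points $p=(p^0,\dots,p^n)$ with $p^0>0$ and $\langle p,p\rangle=1$, where
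$$\langle p,\tilde p\rangle=p^0\tilde p^0-\sum_{\alpha=1}^np^\alpha\tilde p^\alpha.$$
In this model $\cosh\rho(p,\tilde p)=\langle p,\tilde p\rangle$, and the simplices are the linearly independent sets.

\section{Proof of Theorem \ref{main}}

We use two lemmas of linear algebra, whose proofs are postponed.

\begin{lemma}\label{dictionary} (a) Let $c,\theta_1,\dots,\theta_k$ be non-zero reals. Then $D$ lifts if and only if $(c\,\theta_i\theta_jD_{ij})_{i,j}$ lifts.

(b) Let $Z=\{z_1,\dots,z_k\}$, $k\ge2$, be a spherical Euclidean set with matrix $D$. Then
$$V(D)=\{(f(z_i))_i:f\text{ affine}\}.$$
In particular, $Z$ is affinely independent if $D$ is invertible.

(c) Such a set $Z$ is Ramsey if and only if $D$ lifts.
\end{lemma}

\begin{lemma}\label{columns} Let $\{p_1,\dots,p_k\}$, $k\ge2$, be a horospherical subset of the hyperboloid model of $\Hy^n$, with matrix $D$. Then $V(D)$ contains $\one$ and each of the coordinate vectors $(p_i^\alpha)_i$, $0\le\alpha\le n$. If the set is a simplex, then $D$ is invertible.
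\end{lemma}

By \eqref{inversion} and Lemma \ref{dictionary}, the spherical set $\psi(P)$ is Ramsey exactly when the matrix of $P$ lifts. Together with \eqref{negative}, this shows that conditions (b) and (c) of Theorem \ref{main} are equivalent. STEPS 1 and 2 prove that (a) implies (c), and STEP 3 proves the converse. Throughout, $D$ is the matrix of $X$.

\subsection{Proof of STEP 1} Suppose that $X$ is not horospherical. Then there are reals $c_i$ with $\sum c_i=0$ and $\sum c_ic_jD_{ij}>0$. By continuity there is an $\eta>0$ such that
\begin{equation}\label{robust}
\sum_{i,j}c_ic_j\theta_i\theta_jD_{ij}>0\quad\text{whenever}\quad\max_i|\log\theta_i|<\eta.
\end{equation}

Let $\{p_1,\dots,p_k\}$ be a copy of $X$ in any $\Hy^n$, and put $r_i=\rho(o,p_i)$. In the Poincar\'e ball centred at $o$, the point $p_i$ is a vector $\zeta_i$ of length $\tanh(r_i/2)$, and
$$D_{ij}=\frac{4|\zeta_i-\zeta_j|^2}{(1-|\zeta_i|^2)(1-|\zeta_j|^2)}=4\cosh^2\frac{r_i}2\,\cosh^2\frac{r_j}2\ |\zeta_i-\zeta_j|^2.$$
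Take $\theta_i=\cosh^2(r_1/2)/\cosh^2(r_i/2)$. Then
$$\sum_{i,j}c_ic_j\theta_i\theta_jD_{ij}=-8\cosh^4\frac{r_1}2\ \Big|\sum_ic_i\zeta_i\Big|^2\le0.$$
The function $\log\cosh^2(r/2)$ is $1$-Lipschitz, so $|\log\theta_i|\le|r_i-r_1|$. By \eqref{robust} and the triangle inequality, some index $i$ satisfies
\begin{equation}\label{spread}
\eta\le|r_i-r_1|\le\operatorname{diam}X.
\end{equation}

We now colour by shells, as in \cite{E73}. Choose an integer $N$ with $(N-1)\eta>\operatorname{diam}X$, and give $p$ the colour
\begin{equation}\label{shells}
\lfloor\rho(o,p)/\eta\rfloor\bmod N.
\end{equation}
If two points have the same colour, their distances from $o$ differ by less than $\eta$ or by more than $(N-1)\eta$. By \eqref{spread}, no copy of $X$ is monochromatic. Since $N$ does not depend on $n$, the set $X$ is not hyperbolically Ramsey.

\subsection{Proof of STEP 2} Suppose that $X$ is horospherical and that $D$ does not lift. We adapt to the Lorentz form the colouring of \cite{O26}, Section 2, which in turn goes back to \cite{E73} and to Rado.

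Let $V=V(D)$, and consider the $\Q$-linear map
$$\Gamma:V\otimes_\Q V\to\R^{k\times k}\oplus(\R\otimes_\Q\R)^k,\qquad\Gamma(a\otimes b)=\big(ab^T,\ (a_i\otimes b_i)_i\big).$$
By assumption, $(D,0)$ is not in the image of $\Gamma$. Hence there is a $\Q$-linear functional on the target, with rational values, that vanishes on the image and equals $1$ at $(D,0)$. Write its components as
$$L_0:\R^{k\times k}\to\Q,\qquad L_1,\dots,L_k:\R\otimes_\Q\R\to\Q.$$
For $p$ in the hyperboloid model of $\Hy^n$, define
$$\tau(p)=p^0\otimes p^0-\sum_{\alpha=1}^np^\alpha\otimes p^\alpha\in\R\otimes_\Q\R.$$

Let $\{p_1,\dots,p_k\}\subset\Hy^n$ be a copy of $X$. By Lemma \ref{columns}, the vectors $a^\alpha=(p_i^\alpha)_i$ and $b^\alpha=p_1^\alpha\one$ lie in $V$. So
$$T=(a^0\otimes a^0-b^0\otimes b^0)-\sum_{\alpha=1}^n(a^\alpha\otimes a^\alpha-b^\alpha\otimes b^\alpha)$$
belongs to $V\otimes_\Q V$. Since $\langle p_i,p_j\rangle-\langle p_1,p_1\rangle=\frac12D_{ij}$, we have
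$$\Gamma(T)=\Big(\tfrac12D,\ \big(\tau(p_i)-\tau(p_1)\big)_i\Big).$$
Applying the functional gives
\begin{equation}\label{half}
\sum_{i=1}^k\Big(L_i(\tau(p_i))-L_i(\tau(p_1))\Big)=-\frac12.
\end{equation}

Divide $[0,1)$ into $2k$ half-open intervals of equal length. Colour $p$ by recording, for each $i\in[k]$, the interval that contains the fractional part of $L_i(\tau(p))$. This uses at most $(2k)^k$ colours in every dimension. If the copy were monochromatic, each term in \eqref{half} would be at distance less than $\frac1{2k}$ from an integer. The sum would then be at distance less than $\frac12$ from an integer, which is false. So $X$ is not hyperbolically Ramsey.

\subsection{Proof of STEP 3} For $m,d\ge1$, define
$$\Phi:\R^m\times\R^d\to\Hy^{m+d+2},\qquad\Phi(v,\xi)=\big(h(v)v,\ h(v),\ \xi\,;\ h(v)\big).$$
The squared Euclidean distance between $\Phi(v,\xi)$ and $\Phi(v',\xi')$ is
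$$|h(v)v-h(v')v'|^2+2\big(h(v)-h(v')\big)^2+|\xi-\xi'|^2=|\psi(v)-\psi(v')|^2+|\xi-\xi'|^2.$$
Therefore \eqref{chord} and \eqref{inversion} give
\begin{equation}\label{warp}
q\big(\Phi(v,\xi),\Phi(v',\xi')\big)=|v-v'|^2+\frac{|\xi-\xi'|^2}{h(v)h(v')}.
\end{equation}
The denominator in \eqref{warp} is exactly the factor by which $\psi$ distorts squared distances. This has the following consequence.

\begin{lemma}\label{enlarge} Let $P=\{v_1,\dots,v_k\}\subset\R^m$, $w\in\R^m$ and $0<t<\lambda$. Put $u_i=w+tv_i$ and $r=\sqrt{\lambda^2t^{-2}-1}$. If $\xi_1,\dots,\xi_k\in\R^d$ satisfy
$$|\xi_i-\xi_j|=r\,|\psi(u_i)-\psi(u_j)|\quad\text{for all }i,j,$$
then the points $\Phi(u_i,\xi_i)$ form a copy of $H(\lambda P)$.
\end{lemma}

Indeed, by \eqref{warp} and \eqref{inversion},
$$q\big(\Phi(u_i,\xi_i),\Phi(u_j,\xi_j)\big)=(1+r^2)|u_i-u_j|^2=\lambda^2|v_i-v_j|^2.$$

\vskip.125in

Now let $X$ be a copy of $H(P)$ with $P\subset\R^m$, suppose that $D$ lifts, and fix the number of colours $s$. By Gallai's theorem (see \cite{GRS90}), there is a finite set $S\subset\R^m$ such that every $s$-colouring of $S$ contains a monochromatic set $w+tP$ with $t>0$. List all subsets of $S$ of this form as
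$$Q_\nu=w_\nu+t_\nu P,\qquad1\le\nu\le J.$$
After shrinking $S$ by a dilation, we may assume that $t_\nu<1$ for every $\nu$. Put
$$Z_\nu=\sqrt{t_\nu^{-2}-1}\ \psi(Q_\nu).$$
This set is spherical, and by \eqref{inversion} its matrix has entries
\begin{equation}\label{fibre}
(1-t_\nu^2)\,h(w_\nu+t_\nu v_i)\,h(w_\nu+t_\nu v_j)\,D_{ij}.
\end{equation}
By Lemma \ref{dictionary}(a) and (c), each $Z_\nu$ is Ramsey. By the product theorem of \cite{E73}, so is $Z=Z_1\times\dots\times Z_J$. Choose $d$ such that every colouring of $\R^d$ with $s^{|S|}$ colours contains a monochromatic congruent copy of $Z$.

Let $\chi$ be any $s$-colouring of $\Hy^{m+d+2}$. Colour $\xi\in\R^d$ by the function $v\mapsto\chi(\Phi(v,\xi))$ on $S$. We obtain a congruent copy $Z'\subset\R^d$ of $Z$ and an $s$-colouring $\chi'$ of $S$ such that
$$\chi(\Phi(v,\xi))=\chi'(v)\quad\text{for all }v\in S,\ \xi\in Z'.$$
Some $Q_\nu$ is monochromatic for $\chi'$. The set $Z'$ contains a congruent copy $\{\xi_1,\dots,\xi_k\}$ of its factor $Z_\nu$, which we label in the same order as $P$. The points $\Phi(w_\nu+t_\nu v_i,\xi_i)$ all have the same colour, and by Lemma \ref{enlarge} with $\lambda=1$ they form a copy of $X$. Theorem \ref{main} is proved.

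\section{Proof of Corollary \ref{cases}}

Necessity is STEP 1. So let $X$ be a copy of $H(P)$, with matrix $D$.

\vskip.125in

Case (i). By Lemma \ref{columns}, $D$ is invertible, and hence so is each matrix \eqref{fibre}. By Lemma \ref{dictionary}(b), each $Z_\nu$ is affinely independent, and therefore Ramsey by \cite{FR90}. This is all that STEP 3 requires. Note that Theorem \ref{euclid} has not been used.

\vskip.125in

In the other two cases we verify \eqref{lift}. A symmetric matrix $D$ over a field $K\subset\R$ can be written as $D=DCD$ for some matrix $C$ over $K$. Expanding this product gives a representation
\begin{equation}\label{any}
D=\sum_\ell a^\ell(b^\ell)^T,\qquad a^\ell,b^\ell\in V(D)\cap K^k.
\end{equation}
We must modify it so that the tensors $\sigma_i=\sum_\ell a^\ell_i\otimes b^\ell_i$ vanish.

\vskip.125in

Case (ii). This is a form of the quadratic independence criterion of \cite{O26}. By Lemma \ref{dictionary}(a), we may replace $D$ by the matrix of the spherical set $\psi(P)=\{z_1,\dots,z_k\}$. Take a representation \eqref{any} with $K=\R$.

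Fix $i$, and split the other points into two groups of at most two points each. A line meets a sphere in at most two points, so $z_i$ lies in the affine hull of neither group. By Lemma \ref{dictionary}(b), there are $f,g\in V(D)$ with $f_i=g_i=1$ such that for each $j\ne i$, either $f_j=0$ or $g_j=0$. Adjoin to \eqref{any} the pairs $(-a^\ell_if,\ b^\ell_ig)$ for all $\ell$. The matrix changes by $-D_{ii}fg^T=0$, the tensor $\sigma_i$ becomes zero, and the other $\sigma_j$ are unchanged. Doing this for each $i$ shows that $D$ lifts.

\vskip.125in

Case (iii). By Lemma \ref{dictionary}(a), we may rescale $D$ so that its entries lie in a real number field $K=\Q(\gamma)$. Take a representation \eqref{any} over $K$. We use the standard separability idempotent. If $F$ is the minimal polynomial of $\gamma$, then $\gamma$ is a simple root of $F$, so
$$K\otimes_\Q K\cong K[x]/(F)\cong K\times K[x]\big/\big(F/(x-\gamma)\big).$$
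Under this isomorphism the multiplication map $K\otimes_\Q K\to K$ is the first projection. Let $e=\sum_\mu\alpha_\mu\otimes\beta_\mu$ correspond to $(1,0)$. Then $\sum_\mu\alpha_\mu\beta_\mu=1$, and $e$ annihilates the kernel of the multiplication map. This kernel contains $\sigma_i$, because $D_{ii}=0$. Hence the pairs $(\alpha_\mu a^\ell,\beta_\mu b^\ell)$ represent $D$, and their $i$-th tensor is $e\sigma_i=0$. So $D$ lifts, and the corollary follows from Theorem \ref{main}.

\vskip.125in

To obtain the seven-point example mentioned in the introduction, take the non-Ramsey cyclic heptagon of \cite{P26} and invert it about another point of its circle. The image $P$ lies on a line. Inversion multiplies the entries of the matrix by factors $\theta_i\theta_j$, so by Lemma \ref{dictionary} the matrix of $P$ does not lift. Thus $H(P)$ lies on a horocycle and is not hyperbolically Ramsey.

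\section{Proof of Theorem \ref{density}}

For part (b), take any colour class of \eqref{shells}. It contains no copy of $X$. For large $R$ it contains a full shell of width $\eta$ between the radii $R-(N+1)\eta$ and $R$. The volume of that shell is at least a positive constant, independent of $R$, times $|B(o,R)|$.

For part (a) we need two more lemmas, which are proved in the last two sections. The first takes the place of amenability. What matters in it is that $\delta$ does not depend on the horizontal size of $K$.

\begin{lemma}\label{random} Let $A\subset\Hy^n$, $n\ge2$, be a Borel set of positive upper density. There is a $\delta>0$ such that for every compact set $K\subset\{(x;y):|\log2y|\le\delta\}$ there is a random isometry $g$ of $\Hy^n$ with
$$\mathbb P(gp\in A)\ge2\delta\quad\text{for all }p\in K.$$
\end{lemma}

\begin{lemma}\label{glue} Let $Z$ and $d$ be such that the conclusion of Theorem \ref{spherical} holds, and let $\gamma>0$. Suppose that for infinitely many positive integers $L$ we are given measurable sets $E_L\subset[0,L]^d$ with $|E_L|\ge\gamma L^d$. Then for every sufficiently large $r$, at least one of the sets $E_L$ contains a congruent copy of $rZ$.
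\end{lemma}

After removing a null set, we may assume that $A$ is Borel. Let $\delta$ be as in Lemma \ref{random}, let $P=\{v_1,\dots,v_k\}$, and put $d=n-m-2$.

By the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson (\cite{FK78}), there is an $M$ such that every subset of $[M]^k$ with at least $\delta M^k$ elements contains a set
\begin{equation}\label{corner}
\{a+be_1,\dots,a+be_k\},\qquad a\in\Z^k,\quad b\in\{1,2,\dots\},
\end{equation}
where $e_1,\dots,e_k$ is the standard basis. Define
$$u:\Z^k\to\R^m,\qquad u(a)=\varepsilon\sum_ia_iv_i.$$
Since $h(0)=\frac12$, we can choose $\varepsilon>0$ so small that $|\log2h(u(a))|\le\delta$ for all $a\in[M]^k$. The map $u$ sends the set \eqref{corner} to $u(a)+\varepsilon bP$. List the images of the sets \eqref{corner} contained in $[M]^k$ as $Q_\nu=w_\nu+t_\nu P$, $1\le\nu\le J$.

For a positive integer $L$, apply Lemma \ref{random} to
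$$K=\big\{\Phi(u(a),\xi):a\in[M]^k,\ \xi\in[0,L]^d\big\}.$$
By Fubini's theorem, there is an isometry $g_L$ with
$$\int_{[0,L]^d}\big|\{a\in[M]^k:g_L\Phi(u(a),\xi)\in A\}\big|\,d\xi\ge2\delta M^kL^d.$$
The integrand is at most $M^k$, so it is at least $\delta M^k$ on a set of measure at least $\delta L^d$. For each $\xi$ in that set there is a $\nu$ such that $g_L\Phi(v,\xi)\in A$ for all $v\in Q_\nu$. Hence for some $\nu=\nu(L)$ the set
$$E_L=\big\{\xi\in[0,L]^d:g_L\Phi(v,\xi)\in A\text{ for all }v\in Q_\nu\big\}$$
has measure at least $\delta J^{-1}L^d$. Fix a value of $\nu$ that occurs for infinitely many $L$, and keep only those $L$.

The set $Z=\psi(Q_\nu)$ is spherical and has $k$ points, so Theorem \ref{spherical} applies to it when $d\ge d_0(k)$. If $H(P)$ is a simplex, then $Z$ is affinely independent by Lemma \ref{columns}, \eqref{inversion} and Lemma \ref{dictionary}(b), and $d\ge k$ is enough. By Lemma \ref{glue}, for every sufficiently large $\lambda$ some $E_L$ contains a congruent copy $\{\xi_1,\dots,\xi_k\}$ of $\sqrt{\lambda^2t_\nu^{-2}-1}\ Z$. The points
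$$g_L\Phi(w_\nu+t_\nu v_i,\xi_i),\qquad1\le i\le k,$$
lie in $A$, and by Lemma \ref{enlarge} they form a copy of $H(\lambda P)$. Theorem \ref{density} is proved.

\section{Proof of Lemma \ref{dictionary}}

(a) Let $\Theta$ be the diagonal matrix with entries $\theta_i$. The column space of $c\,\Theta D\Theta$ is $\Theta V(D)$. If the pairs $(a^\ell,b^\ell)$ satisfy \eqref{lift}, then the pairs $(c\,\Theta a^\ell,\Theta b^\ell)$ represent $c\,\Theta D\Theta$. Their $i$-th tensor is
$$(c\,\theta_i\otimes\theta_i)\sum_\ell a^\ell_i\otimes b^\ell_i=0,$$
the product being taken in the ring $\R\otimes_\Q\R$. The converse follows by using $c^{-1}$ and $\theta_i^{-1}$.

\vskip.125in

(b) Passing to the affine hull of $Z$ and translating, we may assume that $Z$ affinely spans $\R^d$ and that $|z_i|=R>0$ for all $i$. Then
$$D_{ij}=2R^2-2z_i\cdot z_j.$$
Let $B$ be the $(d+1)\times k$ matrix with columns $(1,z_i)$, which has rank $d+1$. We have $D=B^T\Lambda B$ with $\Lambda=\operatorname{diag}(2R^2,-2,\dots,-2)$. Since $\Lambda B$ maps onto $\R^{d+1}$, the column space of $D$ equals that of $B^T$. This is the asserted description of $V(D)$. If $D$ is invertible, then $B$ has rank $k$, so $Z$ is affinely independent.

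\vskip.125in

(c) Keep the same normalization. Suppose that $D$ lifts. By (b), there are affine functions $f_\ell,g_\ell$ that satisfy the second condition in \eqref{tensor}, together with
$$\sum_\ell f_\ell(z)g_\ell(z')=2R^2-2z\cdot z'\quad\text{for }z,z'\in Z.$$
Both sides are affine in each variable, so the identity holds on all of $\R^d\times\R^d$. Hence $\sum_\ell\nabla f_\ell(\nabla g_\ell)^T=-2I_d$. The functions $-\frac12f_\ell$ and $g_\ell$ satisfy \eqref{tensor}, and $Z$ is Ramsey by Theorem \ref{euclid}.

Conversely, let $Z$ be Ramsey and take $f_\ell,g_\ell$ as in \eqref{tensor}. Multiplying out the tensors gives $\sum_\ell f_\ell(z_i)g_\ell(z_i)=0$ for each $i$. Therefore
\begin{align*}
|z_i-z_j|^2&=\sum_\ell\big(f_\ell(z_i)-f_\ell(z_j)\big)\big(g_\ell(z_i)-g_\ell(z_j)\big)\\
&=-\sum_\ell f_\ell(z_i)g_\ell(z_j)-\sum_\ell g_\ell(z_i)f_\ell(z_j).
\end{align*}
By (b), this represents $D$ by vectors of $V(D)$. The $i$-th tensor of this representation is
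$$-\sum_\ell f_\ell(z_i)\otimes g_\ell(z_i)-\sum_\ell g_\ell(z_i)\otimes f_\ell(z_i).$$
The first sum vanishes by \eqref{tensor}, and the second is its image under the exchange of the two factors. So $D$ lifts.

\section{Proof of Lemma \ref{columns}}

Since $D$ is symmetric, $V(D)$ is the orthogonal complement of $\ker D$. All the assertions follow if we show that $Dc=0$ implies
$$\sum_ic_i=0\quad\text{and}\quad\sum_ic_ip_i=0.$$

Write $D_{ij}=|v_i-v_j|^2$ with distinct Euclidean points $v_i$, and suppose that $Dc=0$ but $\sum c_i\ne0$. Scale $c$ so that $\sum c_i=1$, and translate the $v_i$ so that $\sum c_iv_i=0$. Then
$$0=(Dc)_j=|v_j|^2+\sum_ic_i|v_i|^2\quad\text{for every }j.$$
So all the $|v_j|$ have a common value $R$, and the equation reads $2R^2=0$. This is impossible for two or more distinct points. Hence $\sum c_i=0$.

Now put $\omega=\sum c_ip_i$. Since $\langle p_i,p_j\rangle=1+\frac12D_{ij}$, we get $\langle\omega,p_j\rangle=0$ for every $j$, and so $\langle\omega,\omega\rangle=0$. The Lorentz form is negative definite on the orthogonal complement of $p_1$. Therefore $\omega=0$.

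\section{Proof of Lemma \ref{random}}

For $r>0$, let $\alpha(r)$ be the proportion of the sphere of radius $r$ about $o$ that lies in $A$, and put $\alpha(r)=0$ for $r\le0$. Let $\beta(T)=\int_T^{T+1}\alpha(r)\,dr$. In polar coordinates, for $R\ge1$,
$$\frac{|A\cap B(o,R)|}{|B(o,R)|}=\frac{\int_0^R\alpha(r)\sinh^{n-1}r\,dr}{\int_0^R\sinh^{n-1}r\,dr}\le C_n\sum_{j\ge0}e^{-(n-1)j}\beta(R-j-1).$$
If $\beta(T)$ tended to $0$ as $T\to\infty$, the right side would tend to $0$ by dominated convergence. So there is a $\delta>0$ with $\beta(T)\ge4\delta$ for arbitrarily large $T$.

For such a $T$, choose $t$ uniformly from $I=[T-\log2,\ T+1-\log2]$. Independently, choose $\kappa$ according to Haar measure on the group of isometries fixing $o$. Euclidean dilations of the upper half-space are isometries, so
$$g(p)=\kappa(e^{-t}p)$$
is a random isometry. With $r_p(t)=\rho(o,e^{-t}p)$, we have
$$\mathbb P(gp\in A)=\int_I\alpha(r_p(t))\,dt.$$

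For $p=(x;y)$, formula \eqref{chord} gives
$$\cosh r_p(t)=\frac{e^t+e^{-t}(|x|^2+y^2)}{2y},\qquad r_p'(t)=\frac{e^t-e^{-t}(|x|^2+y^2)}{2y\sinh r_p(t)}.$$
Thus $r_p(t)=t-\log y+o(1)$ and $r_p'(t)=1+o(1)$ as $t\to\infty$, uniformly for $p\in K$. Changing variables and using $0\le\alpha\le1$, we find that
$$\mathbb P(gp\in A)=\beta(T-\log2y)+o(1)\ge\beta(T)-|\log2y|+o(1)\ge3\delta+o(1),$$
uniformly on $K$. It remains to take $T$ large.

\section{Proof of Lemma \ref{glue}}

Let $\mathcal B$ be the set of $r>0$ for which no $E_L$ contains a congruent copy of $rZ$, and suppose that $\mathcal B$ is unbounded. Let $L_1<L_2<\cdots$ be the given integers, and put $\Delta=\operatorname{diam}Z$. Choose alternately translates $F_j$ of $E_{L_j}$ and numbers $r_j\in\mathcal B$, with $r_j$ increasing to infinity, such that
$$\operatorname{diam}(F_1\cup\dots\cup F_j)<r_j\Delta<\operatorname{dist}(F_{j+1},\ F_1\cup\dots\cup F_j).$$

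The set $F=\bigcup_jF_j$ satisfies the density hypothesis of Theorem \ref{spherical}. So it contains a congruent copy $Y$ of $r_jZ$ for some $j$. Let $l$ be the largest index for which $Y$ meets $F_l$. Since $\operatorname{diam}Y=r_j\Delta$, the first inequality forces $l>j$. The distance from $F_l$ to the earlier pieces exceeds $r_{l-1}\Delta\ge r_j\Delta$, so $Y\subset F_l$. This contradicts $r_j\in\mathcal B$.

\end{document}
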